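\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\PE}{\mathcal P}
\newcommand{\PP}{\mathcal P^{\circ}}
\newcommand{\mG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\allowdisplaybreaks

\begin{document}

\title{\bf The Order Structure of Perfect Equilibria\\ under Strategic Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Che, Kim and Kojima proved that the perfect equilibria of a pseudo supermodular game have maximal and minimal elements and rise in the weak-set order. They asked when largest and smallest perfect equilibria exist. We find the necessary and sufficient condition on strategy spaces for this to be guaranteed. It holds for all compact sublattices of Euclidean space and for lotteries over them, but fails for some complete lattices. With no such condition, we show that there is a pure perfect equilibrium, monotone in the parameter, that lies above all minimal ones and below all maximal ones. A converse shows that our results give every order-theoretic restriction on pure perfect equilibria and on their comparative statics across countably many parameter values. Finally, under ordinal complementarities, a continuous game may have no pure perfect equilibrium.
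\end{abstract}

\section{Introduction}

Games with strategic complementarities often have many equilibria. They remain tractable because two of these equilibria, the largest and the smallest, bound all the others and rise with the players' incentives. An analyst who discards implausible equilibria by appeal to trembling-hand perfection would like to know how much of this structure is left.

\citet{ckk}, henceforth CKK, give the first general answer. Their Theorem 8 covers pseudo supermodular games, whose strategy spaces are compact ordered sets that need not be lattices. It states that a pure perfect equilibrium exists, that the set of perfect equilibria is compact with pure maximal and minimal elements, and that this set rises with the parameter in the weak-set order. The theorem does not compare equilibria produced by different trembles. For that reason, CKK leave open the question of when a largest or a smallest perfect equilibrium exists.

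This paper answers the question and then determines the order structure of the pure perfect equilibria. The approach is to order the trembles themselves, so that they become a second parameter for comparative statics.

Our first result needs no assumption beyond those of CKK. It shows that the perfect equilibria have a {\bf center}: a pure perfect equilibrium, nondecreasing in the parameter, that lies above every minimal perfect equilibrium and below every maximal one (Theorem \ref{thm:center}).

We next identify a property of strategy spaces, {\bf upper regularity}, under which a largest perfect equilibrium exists, is pure, and is nondecreasing in the parameter. The property is also necessary. Every space that lacks it is a player's strategy space in some continuous two-player game with no largest perfect equilibrium (Theorem \ref{thm:extremal}). The dual property governs smallest equilibria. Regularity neither implies nor follows from the lattice property. For instance, the set of information structures is regular when the state space is finite, but not when the state is uniform on an interval.

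We then show that nothing can be added to these conclusions. For a countable parameter set, a correspondence describes the pure perfect equilibria of a monotone family of games if and only if it is compact-valued and has the property in Theorem \ref{thm:center}. It does so with regular strategy spaces if and only if it is compact-valued and has monotone largest and smallest elements (Theorem \ref{thm:converse}). In particular, the pure perfect equilibria of an ordinary supermodular game can form any compact metrizable complete pseudo lattice. Thus the notion that CKK introduce for domains is needed to describe the solutions, even when all domains are lattices.

Finally, CKK obtain their results on pure Nash equilibria under ordinal conditions on payoffs, and those on perfect equilibria under cardinal ones. We show that this gap cannot be closed: under the ordinal conditions, even the existence of a pure perfect equilibrium fails (Theorem \ref{thm:ordinal}).

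\paragraph{Related Literature.} Extremal Nash equilibria and their comparative statics go back to \citet{topkis}, \citet{vives}, \citet{mr} and \citet{ms}, and \citet{zhou} shows that the pure Nash equilibria form a complete lattice. Perfection is due to \citet{selten} and was extended to infinite games by \citet{ss}. \citet{ks} and \citet{sobel} study the removal of weakly dominated strategies in games with complementarities, and \citet{cm} prove the existence of pure perfect equilibria in a class of discontinuous supermodular games.

The closest work is CKK. We take from it the model, the properties of best responses, and the method of bounding the equilibria of a perturbed game by constrained-pure ones and passing to the limit. \citet{hsx} prove the existence of perfect equilibria that are monotone in types in Bayesian games, and show by example that ordinal conditions do not suffice there. Their conditions relate a player's action to her type, whereas those in our Theorem \ref{thm:ordinal} relate the actions of different players.

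Section \ref{sec:prel} presents the model and introduces regularity. Section \ref{sec:main} establishes central and extremal perfect equilibria. Section \ref{sec:limits} contains the converse and the ordinal counterexample, and Section \ref{sec:concl} concludes. Proofs not given in the text are in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Domains and games}

An \emph{ordered compactum} is a nonempty compact metric space with a closed partial order. Every nonempty chain in it has a supremum and an infimum (CKK, Lemma 1). A \emph{domain} is an ordered compactum with a largest and a smallest element. By Corollary 1 of CKK, the domains are exactly the compact metrizable \emph{complete pseudo lattices}. Products carry the product order and topology, and $X^*$ denotes $X$ with its order reversed.

The set $\Delta(X)$ of Borel probability measures carries the weak topology and the stochastic dominance order: $\rho\ge\nu$ if $\int f\,d\rho\ge\int f\,d\nu$ for all bounded nondecreasing Borel $f$. We identify $x$ with the Dirac measure $\delta_x$. It is enough to test continuous $f$, so this order is closed.\footnote{In an ordered compactum, if a closed upper set and a closed lower set are disjoint, some continuous nondecreasing $f:X\to[0,1]$ equals $1$ on the first and $0$ on the second \citep{nachbin}. The claim follows from this and inner regularity. The same theorem shows that a uniformly dense sequence of such functions embeds $X$ in $[0,1]^\N$, both as a topological space and as an ordered set.}

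A game $\Gamma=(I,S,u)$ has finitely many players. Each $S_i$ is a domain, with largest and smallest elements $\ol s_i$ and $\ul s_i$, and each $u_i$ is bounded and Borel. As in CKK, the game is \textbf{pseudo supermodular} if each $u_i$ has the following properties.
\begin{itemize}
\item It is \emph{order upper semicontinuous} in $s_i$: its limit superior along a chain, toward the supremum or the infimum, is at most its value there. Continuous payoffs have this property.
\item It is \emph{pseudo supermodular} in $s_i$: $u_i(a,s_{-i})+u_i(b,s_{-i})\le u_i(c,s_{-i})+u_i(d,s_{-i})$ whenever $c$ is a minimal upper bound and $d$ a maximal lower bound of $\{a,b\}$. On a lattice, this is supermodularity.
\item It has \emph{increasing differences} in $(s_i,s_{-i})$: for $a'\ge a$, the difference $u_i(a',s_{-i})-u_i(a,s_{-i})$ is nondecreasing in $s_{-i}$.
\end{itemize}
A \textbf{monotone family} consists of pseudo supermodular games $\Gamma(t)=(I,S,u(\cdot,t))$, indexed by a partially ordered set $T$, such that each $u_i$ has increasing differences in $(s_i,t)$. A single game is the case in which $T$ is a singleton.

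A \emph{tremble} is a profile $\mu=(\mu_i)_{i\in I}$ of full-support Borel measures on the sets $S_i$, with masses $|\mu_i|:=\mu_i(S_i)<1$. Let $\|\mu\|:=\max_i|\mu_i|$. In the constrained game $\mG^\mu(t)$, player $i$ must use a mixed strategy of the form $\sigma_i=(1-|\mu_i|)\tau_i+\mu_i$ with $\tau_i\in\Delta(S_i)$. Such a profile is a Nash equilibrium if and only if each $\tau_i$ is concentrated on the pure best responses to $\sigma_{-i}$. When the players \emph{intend} the pure profile $s$, they play
\[
s^\mu:=\big((1-|\mu_i|)\delta_{s_i}+\mu_i\big)_{i\in I},
\]
which CKK call constrained-pure. A \textbf{perfect equilibrium} of $\Gamma(t)$ is a limit of Nash equilibria of $\mG^{\mu^n}(t)$ for some trembles with $\|\mu^n\|\to0$. We write $\PE(t)$ for the set of perfect equilibria and $\PP(t)\subset S$ for the pure ones.

\begin{fact}[CKK]\label{fact}
In a monotone family:
\begin{description}
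\item[(i)] player $i$ has a largest and a smallest pure best response to each $\sigma_{-i}$, denoted $\ol b_i(\sigma_{-i},t)$ and $\ul b_i(\sigma_{-i},t)$, and both are nondecreasing in $(\sigma_{-i},t)$ (their Proposition 2 and Lemma 3);
\item[(ii)] $\PE(t)$ and $\PP(t)$ are nonempty and compact (their Theorem 8);
\item[(iii)] if payoffs are continuous, perfect equilibria are Nash equilibria (their Lemma 2).
\end{description}
\end{fact}

\subsection{Regular domains}

We call a domain $X$ \textbf{upper regular} if, for every nonempty open $U\subset X$, there are nonempty open $V,W\subset X$ such that any $v\in V$ and $w\in W$ have a common upper bound in $U$. It is \textbf{lower regular} if $X^*$ is upper regular, and \textbf{regular} if it is both. The sets $V$ and $W$ need not be close to $U$, which makes the condition weak. Its relevance to trembles comes from the following equivalence.

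\begin{lemma}\label{lem:directed}
A domain $X$ is upper regular if and only if, for any two full-support $\nu,\nu'\in\Delta(X)$, there is a full-support $\rho\in\Delta(X)$ with $\rho\ge\nu$ and $\rho\ge\nu'$.
\end{lemma}

Most domains used in applications are regular. In part (v) below, an \emph{information structure} is a distribution of posterior beliefs whose mean is a given prior. These are ranked by the convex order, as in Example 3 of CKK.

\begin{proposition}\label{prop:regular}
A domain is regular if it is any of the following:
\begin{description}
\item[(i)] a finite set;
\item[(ii)] a lattice with continuous join and meet, such as a compact sublattice of $\R^d$ or $\R^\N$;
\item[(iii)] a subset of $\R^d$ that is convex or is the closure of its interior, or any subset of $\R^2$;
\item[(iv)] the set $\Delta(Z)$ of lotteries over a regular domain $Z$;
\item[(v)] the set of information structures on a finite state space.
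\end{description}
\end{proposition}

The next two domains are not upper regular.

\begin{example}[\textbf{A complete lattice in $\R^3$}]\label{ex:R3}
Let $U=\{(r,1-r,0):r\in[0,1]\}$ and
\[
X=U\cup\{(0,0,r):r\in[0,1]\}\cup\{(1,1,1)\}.
\]
This is a complete lattice under the product order, though not a sublattice of $\R^3$. The set $U$ is open in $X$, and only the origin lies strictly below a point of $U$. The origin is not interior to $U\cup\{0\}$, so the required sets $V$ and $W$ would lie in $U$. They would then contain points $v\ne w$, which have no common upper bound in $U$.
\end{example}

\begin{example}[\textbf{Information about a continuous state}]\label{ex:info}
Let $X$ be the set of information structures about a state $\theta$ that is uniform on $[0,1]$. Each nonempty open subset of $X$ contains, for all small $\gamma>0$, a structure that reveals $\theta$ modulo $\gamma$. But $\theta$ modulo $1/n$ and $\theta$ modulo $\sqrt2/n$ together determine $\theta$. Hence any $V$ and $W$ contain two structures whose only common upper bound is full revelation. Appendix \ref{app:prel} gives the details.
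\end{example}

\section{Central and Extremal Perfect Equilibria}\label{sec:main}

\subsection{Comparative statics in the tremble}

For two trembles, write $\mu\preceq\lambda$ if $s^\mu\le s^\lambda$ for every $s\in S$. That is, whatever the players intend, their play is stochastically higher under $\lambda$. Proposition 4 of CKK provides extremal equilibria for each fixed tremble. The next lemma adds that they rise with the tremble.

\begin{lemma}\label{lem:tremble}
In a monotone family, there are profiles $\ul x(\mu,t)\le\ol x(\mu,t)$ in $S$, nondecreasing in $(\mu,t)$, such that $\ul x(\mu,t)^\mu$ and $\ol x(\mu,t)^\mu$ are the smallest and largest Nash equilibria of $\mG^\mu(t)$.
\end{lemma}

\begin{proof}
Write $\ol b(\sigma,t)=(\ol b_i(\sigma_{-i},t))_i$, and let $\Phi_{\mu,t}(s):=\ol b(s^\mu,t)$. This is nondecreasing in $(s,\mu,t)$ by Fact \ref{fact}(i). A nondecreasing self-map $\Phi$ of a domain has a fixed point that dominates every $y$ with $y\le\Phi(y)$.\footnote{This is the standard extension of Tarski's theorem to chain complete sets. The set of points $x$ that satisfy $\Phi(x)\le x$ and dominate all such $y$ contains the largest element. It is closed under $\Phi$ and under infima of chains. By Zorn's lemma it has a minimal element, which must be fixed.} Let $\ol x(\mu,t)$ be this fixed point of $\Phi_{\mu,t}$. Then $\ol x(\mu,t)^\mu$ is an equilibrium of $\mG^\mu(t)$. If $\mu\preceq\lambda$ and $t\le t'$, then $\ol x(\mu,t)\le\Phi_{\lambda,t'}(\ol x(\mu,t))$, so $\ol x(\mu,t)\le\ol x(\lambda,t')$.

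Let $\sigma$ be any equilibrium of $\mG^\mu(t)$, and put $y=\ol b(\sigma,t)$. Then $\sigma\le y^\mu$, so $y\le\Phi_{\mu,t}(y)$. It follows that $y\le\ol x(\mu,t)$ and $\sigma\le\ol x(\mu,t)^\mu$. The profile $\ul x(\mu,t)$ is obtained dually from $\ul b$. It satisfies $\ul x(\mu,t)\le\Phi_{\mu,t}(\ul x(\mu,t))$ and hence lies below $\ol x(\mu,t)$.
\end{proof}

\subsection{Central perfect equilibria}

Let $P:T\rightrightarrows X$ be a correspondence into an ordered compactum. A \emph{monotone selection} is a nondecreasing function $p$ with $p(t)\in P(t)$ for all $t$. Selections are compared pointwise. We call $P$ \textbf{centered} if it has a monotone selection $z$, a \emph{center}, with this property: for every $t_0\in T$ and $q\in P(t_0)$, there are monotone selections $\ul p$ and $\ol p$ such that
\begin{equation}\label{eq:center}
\ul p\le z\le\ol p\qquad\text{and}\qquad \ul p(t_0)\le q\le\ol p(t_0).
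\end{equation}
For a single compact set, this says that one of its points lies above all its minimal elements and below all its maximal elements.

\begin{theorem}[Center]\label{thm:center}
In every monotone family, $\PP$ is centered. Moreover, the center can be chosen so that monotone selections of $\PP$ satisfying \eqref{eq:center} exist for every $t_0$ and every $q\in\PE(t_0)$, pure or mixed.
\end{theorem}

The second half of \eqref{eq:center} already implies that maximal and minimal perfect equilibria are pure and that $\PE$ is weak-set monotone. The first half ties together the equilibria that come from different trembles. It has two consequences that Theorem 8 of CKK does not give.

\begin{corollary}\label{cor:center}
In a monotone family:
\begin{description}
\item[(i)] for $t'\ge t$, every maximal perfect equilibrium of $\Gamma(t')$ dominates every minimal perfect equilibrium of $\Gamma(t)$;
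\item[(ii)] if no two distinct pure perfect equilibria of $\Gamma(t)$ are comparable, then $\Gamma(t)$ has exactly one perfect equilibrium.
\end{description}
\end{corollary}

\begin{proof}
By \eqref{eq:center}, minimal elements of $\PE(t)$ lie below $z(t)$, and maximal elements of $\PE(t')$ lie above $z(t')\ge z(t)$. Under the hypothesis of (ii), \eqref{eq:center} forces $\ul p(t)=z(t)=\ol p(t)$, and so $q=z(t)$.
\end{proof}

The idea behind Theorem \ref{thm:center} is to add trembles. Suppose that $\lambda$ is the sum of $\mu$ and several other trembles. Moving the mass $\lambda-\mu$ to the players' largest strategies produces a tremble that dominates both $\mu$ and $\lambda$. It has full support because it still contains $\mu$. By Lemma \ref{lem:tremble}, the equilibria produced by $\lambda$ therefore share an upper bound with those produced by any one of its summands, and likewise a lower bound. Compactness takes us from finitely many equilibria to all of them.

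\subsection{Largest and smallest perfect equilibria}

We can now answer the question of CKK.

\begin{theorem}[Extremal equilibria]\label{thm:extremal}\leavevmode
\begin{description}
\item[(i)] If every $S_i$ in a monotone family is upper regular, then $\PE(t)$ has a largest element, which is pure and nondecreasing in $t$.
\item[(ii)] If a domain $X$ is not upper regular, then some two-player pseudo supermodular game with $S_1=X$, $S_2=[0,1]^2$ and continuous payoffs has two pure perfect equilibria with no common upper bound among the perfect equilibria.
\end{description}
The dual statements hold for lower regularity and smallest elements.
\end{theorem}

\begin{proof}[Proof of (i)]
We first show that any two trembles $\mu,\mu'$ are dominated by a tremble $\lambda$ with $\|\lambda\|=\varepsilon:=\max\{\|\mu\|,\|\mu'\|\}$. Define a full-support $\nu_i\in\Delta(S_i)$ by $\varepsilon\nu_i=\mu_i+(\varepsilon-|\mu_i|)\delta_{\ol s_i}$, and define $\nu_i'$ from $\mu_i'$ in the same way. Lemma \ref{lem:directed} gives a full-support $\rho_i\ge\nu_i,\nu_i'$. Set $\lambda_i=\varepsilon\rho_i$. For every $s_i$,
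\[
(1-|\mu_i|)\delta_{s_i}+\mu_i\ \le\ (1-\varepsilon)\delta_{s_i}+\varepsilon\nu_i\ \le\ (1-\varepsilon)\delta_{s_i}+\lambda_i .
\]
So $\mu\preceq\lambda$, and similarly $\mu'\preceq\lambda$.

Now let $\sigma,\sigma'\in\PE(t)$ be the limits of equilibria $\sigma^n,\sigma'^n$ for vanishing trembles $\mu^n,\mu'^n$. Choose $\lambda^n\succeq\mu^n,\mu'^n$ as above. By Lemma \ref{lem:tremble}, the equilibrium $\ol x(\lambda^n,t)^{\lambda^n}$ dominates both $\sigma^n$ and $\sigma'^n$. Along a subsequence, it converges to a pure perfect equilibrium that dominates $\sigma$ and $\sigma'$. Hence the compact sets $\{\tau\in\PE(t):\tau\ge\sigma\}$, for $\sigma\in\PE(t)$, have the finite intersection property. A point common to all of them is the largest element of $\PE(t)$. It is pure and nondecreasing in $t$ by Theorem \ref{thm:center}.
\end{proof}

With regular strategy spaces, therefore, both $\PE(t)$ and $\PP(t)$ are complete pseudo lattices, with the same extremal elements. No continuity of payoffs is needed beyond order upper semicontinuity. Examples \ref{ex:R3} and \ref{ex:info} show that the conclusion can fail when all strategy spaces are complete lattices, or when a player chooses an information structure.

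Part (ii) rests on a construction that we will use again. A \emph{test} on a domain $X$ is a nonempty set $\Theta$ of continuous nondecreasing functions $X\to[-1,1]$. A measure $\sigma\in\Delta(X)$ \emph{passes} the test if $\int\theta\,d\sigma\ge0$ for all $\theta\in\Theta$, and \emph{fails} it otherwise. A player with a one-dimensional action can carry out any test, however narrowly it is failed.

\begin{lemma}\label{lem:switch}
For every test on $X$, there is a continuous $v:[0,1]\times X\to[-1,1]$ with increasing differences such that:
\begin{description}
\item[(i)] if $\sigma$ passes, then $a=1$ maximizes $\int v(a,x)\,\sigma(dx)$;
\item[(ii)] if $\sigma$ fails, then every maximizer is smaller than $1/2$.
\end{description}
Given $x_0\in X$ such that $\delta_{x_0}$ fails, $v$ can be chosen so that $0$ is the only maximizer of $v(\cdot,x_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:extremal}(ii)]
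By Lemma \ref{lem:directed}, there are full-support $\nu,\nu'\in\Delta(X)$ with no full-support common upper bound. The functions $f-\int f\,d\nu$, with $f:X\to[0,1]$ continuous and nondecreasing, form a test that $\sigma_1$ passes exactly when $\sigma_1\ge\nu$. Let $v$ be the function that Lemma \ref{lem:switch} gives for this test, and let $v'$ be the one for $\nu'$. Set $u_1=0$ and $u_2(x,(a,a'))=v(a,x)+v'(a',x)$. This game is continuous and pseudo supermodular.

Let player 1 intend $\ol s_1$ and tremble according to $\nu/n$. Her play then dominates $\nu$, so player 2 has a best response with $a=1$. Let him intend it, with any vanishing trembles. A subsequential limit is a pure perfect equilibrium with $a=1$. In the same way, there is one with $a'=1$. A common upper bound of the two must have $a=a'=1$ almost surely.

In any constrained game, however, $\sigma_1$ has full support and so fails one of the two tests. All best responses of player 2 then lie in the closed set $\{\min(a,a')\le1/2\}$. Every perfect equilibrium therefore gives this set probability one.

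The dual statements in the theorem follow by reversing all orders, which preserves the class of monotone families.
\end{proof}

\section{The Limits of the Theory}\label{sec:limits}

\subsection{A characterization of perfect equilibrium correspondences}

The results on Nash equilibria suggest stronger conclusions. For example, one might expect the pure perfect equilibria to form a lattice when the strategy spaces are products of chains. The next theorem rules out every strengthening of this kind.

Let $X$ be an ordered compactum. A monotone family \textbf{realizes} $P:T\rightrightarrows X$ if $\PP(t)=h(P(t))$ for all $t$, where $h:X\to S$ is continuous and satisfies $h(x)\le h(x')$ if and only if $x\le x'$. Thus $h$ preserves both the topology and the order, within and across parameter values.

\begin{theorem}[Characterization]\label{thm:converse}
Let $T$ be a finite or countable partially ordered set, and let $P:T\rightrightarrows X$.
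\begin{description}
\item[(i)] Some monotone family realizes $P$ if and only if $P$ is compact-valued and centered.
\item[(ii)] Some monotone family with regular strategy spaces realizes $P$ if and only if each $P(t)$ is compact and has a largest and a smallest element, both nondecreasing in $t$.
\end{description}
In both parts, the games can be taken to have three players, continuous payoffs, and complete lattices as strategy spaces. In (ii), these lattices can be countable products of compact subsets of $\R$.
\end{theorem}

\begin{example}
Take a four-point set in which two incomparable points lie below two other incomparable points. Theorem 8 of CKK does not exclude it, but it has no center, so it is never the set of pure perfect equilibria. It becomes realizable if a fifth point is inserted between the two pairs, though not with regular strategy spaces. If a top and a bottom are added instead, it is realizable on products of chains. This six-point set is not a lattice, so the theorem of \citet{zhou} has no counterpart for perfect equilibria.
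\end{example}

In the construction, player 1 has a dominant strategy and matters only through her trembles. Player 2 applies countably many tests to these trembles. Player 3 reads the outcomes and chooses the center, one of a dense sequence of points, or one of the bounds that \eqref{eq:center} attaches to that point. The $n$th test can be passed only by trembles of size at least $1/n$. The outcomes of the tests therefore leave no trace in the limit, and only player 3's point remains.

\subsection{Ordinal complementarities}

CKK call a game \emph{pseudo quasi-supermodular} if pseudo supermodularity and increasing differences are replaced by their ordinal versions. In particular, increasing differences become \emph{single crossing}: for $a'\ge a$, the sign of $u_i(a',s_{-i})-u_i(a,s_{-i})$ is nondecreasing in $s_{-i}$. Such games have largest and smallest pure Nash equilibria (CKK, Proposition 3). Yet perfection may eliminate all of their pure equilibria.

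\begin{theorem}\label{thm:ordinal}
There is a two-player game with no pure perfect equilibrium in which $S_1\subset\R$ is compact, $S_2=\{0,1,2\}\times\{0,1\}$, and each $u_i$ is continuous, supermodular in $s_i$, and single crossing in $(s_i,s_{-i})$.
\end{theorem}

In the example, player 2 wishes to match the sign of player 1's action. Player 1 ranks her actions in the same way against the two responses that player 2 may intend, so single crossing places no restriction on how her cardinal payoffs differ between them. Once player 2 trembles, these cardinal payoffs lead her to mismatch.

\section{Concluding Remarks}\label{sec:concl}

Perfection can destroy the lattice structure of the pure equilibria of a supermodular game, but it always leaves a monotone center. Regularity of the strategy spaces is exactly what guarantees that it also leaves largest and smallest elements.

These characterizations have limits. Regularity is necessary for a guarantee over all payoffs, and a particular game on an irregular domain may well have extremal perfect equilibria. Theorems \ref{thm:center} and \ref{thm:extremal} allow any parameter set and cover mixed equilibria, while Theorem \ref{thm:converse} concerns pure equilibria and countable parameter sets. Its proof also uses infinite-dimensional strategy spaces. We have not determined which further restrictions arise when the dimension is fixed.

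\appendix

\section{Proofs for Section \ref{sec:prel}}\label{app:prel}

For a closed $K\subset X$, let $R(K)$ be the set of pairs $(v,w)$ that have a common upper bound in $K$. It is a projection of a compact set, so it is compact. Every nonempty open set contains a closed ball. Hence $X$ is upper regular if and only if $R(K)$ has nonempty interior for every closed ball $K$ of positive radius.

The correspondence $(v,w)\mapsto\{x\in K:x\ge v,\ x\ge w\}$ has a compact graph. By the Kuratowski--Ryll-Nardzewski theorem, it has a Borel selection on $R(K)$. Extend this selection to $X^2$ by assigning the largest element of $X$ to all other pairs. For $\nu,\nu'\in\Delta(X)$, let $\nu*_K\nu'$ be the image of $\nu\otimes\nu'$ under the resulting map. Then
\begin{equation}\label{eq:star}
\nu*_K\nu'\ge\nu,\qquad \nu*_K\nu'\ge\nu',\qquad (\nu*_K\nu')(K)\ge(\nu\otimes\nu')(R(K)).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:directed}]
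[{\bf ``$\Rightarrow$'' direction:}] Choose closed balls $K_1,K_2,\dots$ of positive radius such that each nonempty open set contains one of them. Let $\rho=\sum_k2^{-k}\,\nu*_{K_k}\nu'$. Each $R(K_k)$ has nonempty interior, and $\nu\otimes\nu'$ has full support. By \eqref{eq:star}, $\rho$ has full support and dominates $\nu$ and $\nu'$.

[{\bf ``$\Leftarrow$'' direction:}] Suppose that $R(K)$ has empty interior for a closed ball $K$ of positive radius. We use a category argument of the kind in \citet{myc}. Consider pairs of sequences $((v_k),(w_l))\in X^\N\times X^\N$. For fixed $k,l$, the condition $(v_k,w_l)\notin R(K)$ defines an open dense set. For a fixed nonempty set $O$ from a countable base, so does the condition that both sequences meet $O$. By Baire's theorem, there are dense sequences with $(v_k,w_l)\notin R(K)$ for all $k,l$.

The measures $\nu=\sum_k2^{-k}\delta_{v_k}$ and $\nu'=\sum_l2^{-l}\delta_{w_l}$ have full support. If $\rho$ dominates both, it gives probability one to each of the upper sets $\bigcup_k\{x:x\ge v_k\}$ and $\bigcup_l\{x:x\ge w_l\}$. Their intersection misses $K$. So $\rho(K)=0$, and $\rho$ does not have full support.
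\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
The classes in (i)--(iv) are preserved, up to isomorphism, when the order is reversed. For them it is enough to prove upper regularity. Fix a nonempty open $U\subset X$.

(i) Take $V=W=\{x\}$ for some $x\in U$.

(ii) Pick $x\in U$. Since $x\vee x=x$ and the join is continuous, a small neighborhood $V=W$ of $x$ works.

(iii) Translate the smallest element to the origin, and discard the coordinates that vanish on $X$. If some $x\in U$ has all coordinates positive, take $V=W=\{v\in X:v_j<x_j\text{ for all }j\}$, which contains the origin. If $X$ is convex, such an $x$ is found by moving a point of $U$ slightly toward the largest element. If $X$ is the closure of its interior, any point of $U$ that is interior to $X$ will do. If $X\subset\R^2$ and there is no such $x$, then $U$ lies in the union of the axes. In that case, one of $U$, $U\cap\{x_1>0\}$ and $U\cap\{x_2>0\}$ is a nonempty open chain, and it serves as both $V$ and $W$.

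(iv) The set $U$ contains a finitely supported lottery $\sum_{j=1}^mp_j\delta_{z_j}$ with all $p_j>0$. Let $\ol z$ be the largest element of $Z$. Choose $\varepsilon\in(0,1)$ and closed balls $K_j$ around $z_j$ so small that
\begin{equation}\label{eq:lot}
(1-\varepsilon)\sum_jp_j\rho_j+\varepsilon\delta_{\ol z}\in U\qquad\text{whenever }\rho_j(K_j)=1\text{ for all }j.
\end{equation}
Choose nonempty open sets with $V_j\times W_j\subset R(K_j)$, and pick $v_j\in V_j$. Give each distinct point $v$ among the $v_j$ an open neighborhood $O_v\subset\bigcap_{j:v_j=v}V_j$, so that these neighborhoods are disjoint. Let
\[
V=\Big\{\nu\in\Delta(Z):\ \nu(O_v)>(1-\varepsilon)\sum_{j:v_j=v}p_j\ \text{ for each such }v\Big\}.
\]
This set is open and contains $\sum_jp_j\delta_{v_j}$. Every $\nu\in V$ can be written as $(1-\varepsilon)\sum_jp_j\nu_j+\varepsilon\nu_0$, where $\nu_j=\nu(\cdot\mid O_{v_j})$ is concentrated on $V_j$ and $\nu_0\in\Delta(Z)$. Define $W$ from the sets $W_j$ in the same way. For $\nu\in V$ and $\nu'\in W$, put $\rho_j=\nu_j*_{K_j}\nu_j'$. By \eqref{eq:star}, the lottery in \eqref{eq:lot} lies in $U$ and dominates $\nu$ and $\nu'$.

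(v) We may assume that the prior $\pi$ has full support. Write $\ol\xi$ for full revelation, and fix $\xi\in U$. The smallest structure is $\delta_\pi$.

For upper regularity, choose $\varepsilon\in(0,1)$ with $\xi':=(1-\varepsilon)\xi+\varepsilon\ol\xi\in U$. Let $m(q)=\min_\theta q_\theta/\pi_\theta$, and let $V=W=\{\zeta:\int m\,d\zeta>1-\varepsilon\}$, an open set containing $\delta_\pi$. Each belief $q$ is a mixture of $\pi$, with weight $m(q)$, and of degenerate beliefs. Splitting every belief in this way shows that, for $\zeta\in V$ and $M=\int m\,d\zeta$,
\[
\zeta\ \le\ M\delta_\pi+(1-M)\ol\xi\ \le\ (1-\varepsilon)\delta_\pi+\varepsilon\ol\xi\ \le\ \xi'.
\]

For lower regularity, let $\xi''$ be the image of $\xi$ under $q\mapsto(1-\varepsilon)q+\varepsilon\pi$, with $\varepsilon>0$ so small that $\xi''\in U$. Its support $K$ is a compact subset of the relative interior of the simplex. Partition the simplex into Borel sets $C_\theta$, each a neighborhood of the corresponding vertex. As $\zeta\to\ol\xi$, the conditional mean $q^\theta$ of $\zeta$ on $C_\theta$ tends to that vertex. So for all $\zeta$ in a neighborhood $V=W$ of $\ol\xi$, the points $q^\theta$ are affinely independent and their convex hull contains $K$. By Jensen's inequality, $\zeta\ge\sum_\theta\zeta(C_\theta)\delta_{q^\theta}$. The right side is the only distribution on these points with mean $\pi$. It is therefore also obtained from $\xi''$ by splitting each belief in $K$ among the $q^\theta$. Hence $\zeta\ge\xi''$ for all $\zeta\in V$.
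\end{proof}

\begin{proof}[Details for Example \ref{ex:info}]
Structures with finitely many signals are dense. To see this, partition $\Delta([0,1])$ into finitely many Borel sets of small diameter in the Kantorovich metric, and replace each by its conditional mean. A finite structure is described by likelihood functions $g_1,\dots,g_m\ge0$ that sum to one. By approximation in $L^1$, those with continuous and strictly positive likelihoods are still dense.

Fix such a structure, and let the observer also learn the residue $r$ of $\theta$ modulo $\gamma$. After signal $j$, her belief is supported on $(r+\gamma\mathbb Z)\cap[0,1]$, with weights proportional to $g_j$. By the convergence of Riemann sums, this belief tends to the original posterior as $\gamma\to0$, uniformly in $r$. So, for large $n$, given nonempty open sets $V$ and $W$ contain structures that reveal $\theta$ modulo $1/n$ and modulo $\sqrt2/n$, respectively.

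The function $f_\gamma(q)=|\int e^{2\pi i\theta/\gamma}q(d\theta)|$ is continuous, convex and at most one. It equals one exactly when $q$ is concentrated on a single residue class. A common upper bound $\xi$ of the two structures thus satisfies $\int f_{1/n}\,d\xi=\int f_{\sqrt2/n}\,d\xi=1$. Since $\sqrt2$ is irrational, $\xi$-almost every belief is degenerate, so $\xi$ is full revelation. Upper regularity fails when $U$ is the complement of this point.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Give $S^T$ the product topology, in which it is compact Hausdorff. The set $\mathcal X$ of monotone selections of $\PP$ is closed, by Fact \ref{fact}(ii) and the closedness of the order. For $t_0\in T$ and $q\in\PE(t_0)$, let $Z(t_0,q)$ be the set of $z\in\mathcal X$ for which some $\ul p,\ol p\in\mathcal X$ satisfy \eqref{eq:center}. It is a projection of a closed subset of $\mathcal X^3$, so it is compact. The theorem asserts that all these sets have a common point. It is enough to show this for finitely many of them, say $Z(t_k,q^k)$ for $k=1,\dots,m$.

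Let $q^k=\lim_n\sigma^{k,n}$, where $\sigma^{k,n}$ is an equilibrium of $\mG^{\mu^{k,n}}(t_k)$ and $\|\mu^{k,n}\|\to0$. Define
\[
\lambda^n=\sum_{k=1}^m\mu^{k,n},\qquad
\ol\mu^{k,n}_i=\mu^{k,n}_i+\big(|\lambda^n_i|-|\mu^{k,n}_i|\big)\delta_{\ol s_i},\qquad
\ul\mu^{k,n}_i=\mu^{k,n}_i+\big(|\lambda^n_i|-|\mu^{k,n}_i|\big)\delta_{\ul s_i}.
\]
For large $n$ these are trembles, and their norms tend to zero. Passing from $\mu^{k,n}$ to $\ol\mu^{k,n}$ moves probability from the intended strategy to $\ol s_i$. Passing from $\lambda^n$ to $\ol\mu^{k,n}$ moves the nonnegative measure $\lambda^n_i-\mu^{k,n}_i$ to $\ol s_i$. Together with the dual observations, this gives
\begin{equation}\label{eq:zigzag}
\ul\mu^{k,n}\preceq\mu^{k,n}\preceq\ol\mu^{k,n}\qquad\text{and}\qquad\ul\mu^{k,n}\preceq\lambda^n\preceq\ol\mu^{k,n}.
\end{equation}
Set $z^n=\ol x(\lambda^n,\cdot)$, $\ul p^{k,n}=\ul x(\ul\mu^{k,n},\cdot)$ and $\ol p^{k,n}=\ol x(\ol\mu^{k,n},\cdot)$. By Lemma \ref{lem:tremble} and \eqref{eq:zigzag}, these are nondecreasing functions on $T$, and
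\begin{equation}\label{eq:approx}
\ul p^{k,n}\le z^n\le\ol p^{k,n},\qquad
\big(\ul p^{k,n}(t_k)\big)^{\mu^{k,n}}\le\sigma^{k,n}\le\big(\ol p^{k,n}(t_k)\big)^{\mu^{k,n}}.
\end{equation}

Let $(z,(\ul p^k,\ol p^k)_k)$ be a cluster point of this sequence in the compact space $(S^T)^{2m+1}$. Its components are nondecreasing, and $\ul p^k\le z\le\ol p^k$. For each fixed $t$, its value at $t$ is a cluster point of a sequence in the metric space $S^{2m+1}$, and hence the limit of a subsequence. So each component takes its value at $t$ in $\PP(t)$, and all components belong to $\mathcal X$. Taking limits in \eqref{eq:approx} along the subsequence for $t_k$ gives $\ul p^k(t_k)\le q^k\le\ol p^k(t_k)$. Thus $z\in Z(t_k,q^k)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:switch}]
Since $C(X)$ is separable, the test has a countable uniformly dense subset. List it as $\theta_1,\theta_2,\dots$, with each member repeated infinitely often. Fix $\eta\in(0,1/2]$. If $x_0$ is given, arrange that $\theta_1(x_0)<-\eta$. The weights $\varepsilon_k=\eta^k/k!$ satisfy
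\begin{equation}\label{eq:tail}
\sum_{k\ge1}\varepsilon_k<1\qquad\text{and}\qquad\sum_{k>j}\varepsilon_k\le\frac{2\eta}{j+1}\,\varepsilon_j .
\end{equation}
Let $c_k=\frac12-2^{-k}$, so that $c_1=0$. Let $\phi_k$ equal $1$ on $[0,c_k]$ and $0$ on $[c_{k+1},1]$, and be linear in between. Define
\[
v(a,x)=-\sum_{k\ge1}\varepsilon_k\,\phi_k(a)\,\theta_k(x).
\]
This function is continuous, takes values in $[-1,1]$, and vanishes for $a\ge1/2$. It has increasing differences because each $\phi_k$ is nonincreasing and each $\theta_k$ is nondecreasing.

If $\sigma$ passes, then $\int v(a,\cdot)\,d\sigma\le0$ for all $a$, which gives (i). If $\sigma$ fails, there is $\delta>0$ with $\int\theta_j\,d\sigma=-\delta$ for infinitely many $j$. For large such $j$, \eqref{eq:tail} gives
\[
\int v(c_j,\cdot)\,d\sigma=-\sum_{k\ge j}\varepsilon_k\int\theta_k\,d\sigma\ \ge\ \varepsilon_j\Big(\delta-\frac{2\eta}{j+1}\Big)>0,
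\]
which proves (ii). Finally, $v(0,x_0)-v(a,x_0)=-\sum_k\varepsilon_k(1-\phi_k(a))\theta_k(x_0)$. For $0<a\le c_2$, only the first term is nonzero, and it is positive. For $a>c_2$, the difference is at least $\varepsilon_1(-\theta_1(x_0)-\eta)>0$.
\end{proof}

\section{Proofs for Section \ref{sec:limits}}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The ``only if'' statements follow from Fact \ref{fact}(ii) and Theorems \ref{thm:center} and \ref{thm:extremal}. We prove both ``if'' statements with one construction.

\smallskip\noindent\emph{Step 1: Selections.} Embed $X$ in $Q=[0,1]^\N$, and write $\ell(x)=\sum_{j\ge1}2^{-j}|x_j|$. In case (i), let $z$ be a center. In case (ii), let $z=\min P$, and always use $\ul p=\min P$ and $\ol p=\max P$ in \eqref{eq:center}.

Given $t_0$ and $q\in P(t_0)$, take $\ul p,\ol p$ as in \eqref{eq:center}. Put $p(t_0)=q$, $p(t)=\ol p(t)$ for $t>t_0$, and $p(t)=\ul p(t)$ for all other $t$. Then $p$ is a monotone selection. Do this for every $t_0\in T$ and every $q$ in a countable dense subset of $P(t_0)$. List the resulting triples as $(\ul p^n,p^n,\ol p^n)_{n\ge1}$, with each repeated infinitely often. They satisfy
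\[
\ul p^n\le p^n\le\ol p^n\qquad\text{and}\qquad\ul p^n\le z\le\ol p^n,
\]
and $\{p^n(t):n\ge1\}$ is dense in $P(t)$ for each $t$.

\smallskip\noindent\emph{Step 2: Players 1 and 2.} In case (i), let $Y=[0,1]$. Choose pairwise disjoint countable dense sets $D_n\subset(0,1)$, and let $\nu_n$ be a probability measure on $D_n$ that charges each of its points. In case (ii), let $Y=\{0\}$ and $\nu_n=\delta_0$. Let $F=Y\cup\{\top\}$, where $\top$ is an isolated point. Order $F$ so that $0$ is smallest, $\top$ is largest, and all other points are mutually incomparable. This order is closed and makes $F$ a complete lattice.

Player 1 chooses $s_1=(y,y',w)\in S_1=F\times F^*\times\{-1,0,1\}$ and receives
\[
u_1=\one[y=\top]+\one[y'=\top]-|w|.
\]
This payoff is continuous and supermodular, and $s^0=(\top,\top,0)$ is strictly dominant. The map $\iota(y,y',w)=(y',y,-w)$ reverses the order of $S_1$. We write $\iota\sigma_1$ for the image of a measure $\sigma_1$ under $\iota$.

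Let $\Theta_n$ be the test on $S_1$ that consists of the functions
\[
f(y)-\textstyle\int f\,d\nu_n,\qquad \one[y'\ne\top]-\frac1n,\qquad 4^{-n-1}-\one[w=-1],
\]
where $f$ ranges over the continuous nondecreasing functions $F\to[0,1]$. The second function is nondecreasing because $\top$ is the smallest point of $F^*$. We record two properties of these tests.
\begin{itemize}
\item[(a)] The measure $\delta_{s^0}$ fails every $\Theta_n$, because of the second function.
\item[(b)] In case (i), a full-support $\sigma_1$ passes at most one $\Theta_n$. Indeed, if it passes $\Theta_n$, then its $y$-marginal dominates $\nu_n$ and so is concentrated on the upper set $D_n\cup\{\top\}$. Passing two tests would force $y=\top$ almost surely.
\end{itemize}
Let $v_n$ be the function given by Lemma \ref{lem:switch} for $\Theta_n$ and $x_0=s^0$. Player 2 chooses $(a_n,b_n)_n\in S_2=([0,1]\times[0,1]^*)^\N$ and receives
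\[
u_2=\sum_n2^{-n}\big[v_n(a_n,s_1)+v_n(b_n,\iota s_1)\big].
\]
This payoff is continuous and additively separable in his own coordinates. It has increasing differences, since the orders of both arguments of $v_n(b_n,\iota s_1)$ are reversed.

\smallskip\noindent\emph{Step 3: Player 3.} Player 3 chooses $(x,(\alpha_n,\beta_n)_n)\in S_3=Q\times(\{0,1\}\times\{0,1\}^*)^\N$. Define functions $W_n^{\alpha\beta}(x,t)$ by the middle column below, where all selections are evaluated at $t$. Each function is additively separable and piecewise linear in the coordinates of $x$. The last column gives its \emph{slope}, by which we mean $2^j$ times its derivative in $x_j$, away from the kinks.
\[
\begin{array}{c|c|c}
(\alpha,\beta)&W_n^{\alpha\beta}&\text{slope}\\ \hline
(1,0)&-\ell\big((\ol p^n-x)^+\big)&\one[x_j<\ol p^n_j]\\
(1,1)&-\ell(x-p^n)&\one[x_j<p^n_j]-\one[x_j>p^n_j]\\
(0,0)&0&0\\
(0,1)&-\ell\big((x-\ul p^n)^+\big)&-\one[x_j>\ul p^n_j]
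\end{array}
\]
Let $N_n(t)=\ell(\ul p^n(t))+\ell(p^n(t))+\ell(\ol p^n(t))\in[0,3]$ and
\[
V_n^{\alpha\beta}=W_n^{\alpha\beta}+(\alpha-\beta)N_n-2\alpha\beta .
\]
With $g(a)=24\big((2a-1)^+-\frac12\big)$, player 3's payoff is
\begin{align*}
u_3={}&-\one[w=-1]\,\ell\big((x-z(t))^+\big)-\one[w=1]\,\ell\big((z(t)-x)^+\big)\\
&+\sum_n4^{-n}\Big[V_n^{\alpha_n\beta_n}(x,t)+\alpha_ng(a_n)+\beta_ng(b_n)\Big].
\end{align*}
The series converges uniformly, so $u_3(\cdot,t)$ is continuous. The strategy coordinates on which it depends all range over chains. For supermodularity and increasing differences, it is therefore enough to check increasing differences for each pair of variables that interact, at least one of which belongs to player 3. Recall that $\beta_n$ and $b_n$ carry the reversed order.
\begin{itemize}
\item $(x_j,\alpha_n)$ and $(x_j,\beta_n)$. Since $\ul p^n\le p^n\le\ol p^n$, each of the two middle slopes in the table lies between the last slope and the first.
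\item $(\alpha_n,\beta_n)$. We need $V_n^{10}+V_n^{01}\ge V_n^{00}+V_n^{11}$. As $-1\le W_n^{\alpha\beta}\le0$, the left side is at least $-2$ and the right side is at most $-2$.
\item $(x_j,w)$. The slope of the first line of $u_3$ is nonpositive at $w=-1$, zero at $w=0$, and nonnegative at $w=1$.
\item $(\alpha_n,a_n)$ and $(\beta_n,b_n)$. The function $g$ is nondecreasing.
\item $(x_j,t)$. All slopes, including that of the first line, are nondecreasing in $t$, because the selections are.
\item $(\alpha_n,t)$ and $(\beta_n,t)$. For a monotone selection $p$ and $t'\ge t$, we have $\ell(p(t')-p(t))=\ell(p(t'))-\ell(p(t))$. So when $t$ rises, the absolute changes in the four functions $W_n^{\alpha\beta}$ sum to at most the increase in $N_n$. Hence $V_n^{1\beta}-V_n^{0\beta}$ and $V_n^{\alpha0}-V_n^{\alpha1}$ are nondecreasing in $t$.
\end{itemize}
We thus have a monotone family of continuous games on complete lattices. In case (ii), $F$ is a two-point chain. Each strategy space is then isomorphic to a countable product of compact subsets of $\R$, and is regular by Proposition \ref{prop:regular}(ii).

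For $x\in X$, let $h(x)$ be the profile in which $s_1=s^0$, all $a_n,b_n,\alpha_n,\beta_n$ are zero, and player 3's first component is $x$. It remains to show that $\PP(t)=h(P(t))$. Fix $t$, and omit it from the selections.

\smallskip\noindent\emph{Step 4: Player 3's best responses.} Let $\sigma$ be an equilibrium of $\mG^\mu(t)$ with $\|\mu\|<1/4$, and let $(x,(\alpha_n,\beta_n)_n)$ be any pure best response of player 3.

Changing $\alpha_n$ alone changes $V_n$ by at most $1+3+2=6$. If $\sigma_1$ fails $\Theta_n$, all best responses of player 2 have $a_n<1/2$. The expectation of $g(a_n)$ is then below $24(\frac14-\frac12)=-6$, so $\alpha_n=0$. If instead player 2 intends a strategy with $a_n=1$, this expectation exceeds $6$, so $\alpha_n=1$. The same holds for $\beta_n$, with $b_n$ and $\iota\sigma_1$ in place of $a_n$ and $\sigma_1$.

Let $d^-=\sigma_1(w=-1)$ and $d^+=\sigma_1(w=1)$. Both are positive. The third function in $\Theta_n$ shows that
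\begin{equation}\label{eq:small}
\alpha_n=1\ \Rightarrow\ d^-\le4^{-n}/4,\qquad\qquad\beta_n=1\ \Rightarrow\ d^+\le4^{-n}/4 .
\end{equation}
The point $x$ maximizes the separable function
\[
-d^-\ell\big((x-z)^+\big)-d^+\ell\big((z-x)^+\big)+\sum_k4^{-k}W_k^{\alpha_k\beta_k}(x,t)
\]
over $Q$. If all $(\alpha_k,\beta_k)$ equal $(0,0)$, then $x=z$. Otherwise, let $n$ be the first index with $(\alpha_n,\beta_n)\ne(0,0)$. The terms with $k>n$ have total slope at most $4^{-n}/3$ in absolute value. There are three cases.
\begin{itemize}
\item $(\alpha_n,\beta_n)=(1,1)$. By \eqref{eq:small}, all terms other than the $n$th have total slope at most $(\frac13+\frac14)4^{-n}<4^{-n}$ in absolute value. So $x=p^n$.
\item $(\alpha_n,\beta_n)=(1,0)$. For $x_j<\ol p^n_j$, the total slope is at least $4^{-n}-4^{-n}/3-d^->0$. For $x_j>\ol p^n_j$, we have $x_j>z_j$, so the first two terms have total slope $-d^-<0$. No $W_k$ has positive slope there: in case (i), property (b) gives $\alpha_k=0$ for $k\ne n$, and in case (ii), $p^k\le\ol p^k=\ol p^n$ for all $k$. So $x=\ol p^n$.
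\item $(\alpha_n,\beta_n)=(0,1)$. The symmetric argument gives $x=\ul p^n$.
\end{itemize}
In every case, $x\in P(t)$.

\smallskip\noindent\emph{Step 5: $\PP(t)\subset h(P(t))$.} A pure perfect equilibrium is a Nash equilibrium by Fact \ref{fact}(iii). So $s_1=s^0=\iota s^0$. The last statement of Lemma \ref{lem:switch} then gives $a_n=b_n=0$ for all $n$. Since $g(0)=-12$, it follows that $\alpha_n=\beta_n=0$. By Step 4, the approximating equilibria put probability tending to one on $x\in P(t)$. As $P(t)$ is closed, the limit has $x\in P(t)$.

\smallskip\noindent\emph{Step 6: $h(P(t))\subset\PP(t)$.} Fix $n\ge13$. Let $\sigma_1$ make $y$, $y'$ and $w$ independent. Let $y$ and $y'$ each have law $(1-\frac1n)\delta_\top+\frac1n\nu_n$, and let $w$ equal each of $\pm1$ with probability $4^{-n-1}$. Then $\sigma_1=\iota\sigma_1$ has full support, passes $\Theta_n$, and fails $\Theta_k$ for $k<n$. Also, $\sigma_1(\{s^0\})\ge1-\frac2n-2\cdot4^{-n-1}>1-\frac3n$. Thus $\mu_1:=\sigma_1-(1-\frac3n)\delta_{s^0}$ is a full-support measure of mass $3/n<1/4$. Let $\mu_2$ and $\mu_3$ be any full-support measures of mass $1/n$.

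Let player 1 intend $s^0$, so that she plays $\sigma_1$. Let player 2 intend a best response with $a_n=b_n=1$, which exists by Lemma \ref{lem:switch}(i). Let player 3 intend any best response. Each player's payoff is independent of the later players' strategies, so this is an equilibrium of $\mG^\mu(t)$. By Step 4, player 3 chooses $\alpha_k=\beta_k=0$ for $k<n$ and $\alpha_n=\beta_n=1$. Hence she chooses $x=p^n(t)$.

Now fix $m$, and let $n\to\infty$ through indices with $p^n=p^m$. A subsequential limit of these equilibria is a pure perfect equilibrium with $x=p^m(t)$. By Step 5, it is $h(p^m(t))$. These points are dense in $h(P(t))$, and $\PP(t)$ is closed. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinal}]
Let $r_k=(-1)^k(1+1/k)$ and $S_1=\{-1,1\}\cup\{r_k:k\ge1\}$, so that
\[
r_1<r_3<\dots<-1<1<\dots<r_4<r_2 .
\]
In $S_2$, write $L=(1,0)$ and $H=(2,0)$. Player 2's payoff is
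\[
u_2(r,(i,j))=(i-1)\operatorname{sgn}(r)-2\cdot\one[i=0]-j .
\]
It is continuous and additively separable in $(i,j)$, and it has increasing differences. His unique best response is $H$ if $r>0$ and $L$ if $r<0$. Player 1 receives $u_1(\pm1,\cdot)=0$, and $u_1(r_k,\cdot)$ is as follows.
\[
\begin{array}{c|ccccc}
&(0,0)&L&H&(0,1)&(1,1)\text{ or }(2,1)\\ \hline
k\text{ even}&-4^{-k}&-4^{-k}&-3\cdot4^{-k}&2^{-k}&4^{-k}\\
k\text{ odd}&4^{-k}&-3\cdot4^{-k}&-4^{-k}&2^{-k}&-4^{-k}
\end{array}
\]
This payoff is continuous, and it is supermodular in $r$ because $S_1$ is a chain.

We check single crossing. The actions $-1$ and $1$ are always tied. Take any other pair $r<r'$, and let $D=u_1(r',\cdot)-u_1(r,\cdot)$. Then $D<0$ at $(0,0)$, and $D>0$ at $(1,1)$ and $(2,1)$. At both $L$ and $H$, the payoff from $r_k$ is negative and strictly increasing in $k$, so $D$ has the same sign at these two points. Every strictly increasing pair in $S_2$ starts at $(0,0)$, or ends at $(1,1)$ or $(2,1)$, or is the pair $(L,H)$. Hence the sign of $D$ is nondecreasing.

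Let $\sigma_2$ have full support, and put $\varepsilon=\sigma_2(\{(0,1)\})>0$. The expected payoff from $r_k$ has the form $\pi_k=\varepsilon2^{-k}-\gamma_k4^{-k}$, where $\gamma_k$ is a $\sigma_2$-average of numbers in $[-1,3]$. This is positive for large $k$, so every best response is some $r_k$ with $\pi_k>0$. For $k\ge2$,
\begin{equation}\label{eq:parity}
\pi_{k-1}-2\pi_k=4^{-k}(2\gamma_k-4\gamma_{k-1}).
\end{equation}
Suppose that $\sigma_2(\{H\})>19/20$. For even $k$, we have $\gamma_k\ge14/5$ and $\gamma_{k-1}\le6/5$, so \eqref{eq:parity} is positive. If $\pi_k>0$, then $\pi_{k-1}>\pi_k$. Thus no even $k$ is optimal, and all best responses are negative. Suppose instead that $\sigma_2(\{L\})>19/20$. The same argument excludes odd $k\ge3$, and $\pi_1\le\frac1{40}-\frac7{10}<0$. So all best responses are positive.

Now suppose that equilibria $\sigma^n$ of constrained games, with vanishing trembles, converge to a pure profile $(r,s_2)$. If $r>0$, then $H$ is player 2's only best response for large $n$, so $\sigma_2^n(\{H\})\to1$. But then $\sigma_1^n$ puts probability tending to one on negative actions, which contradicts $r>0$. If $r<0$, then $\sigma_2^n(\{L\})\to1$, and $\sigma_1^n$ puts probability tending to one on positive actions. This is again a contradiction.
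\end{proof}

\end{document}
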